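\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\Z{\mathbf{Z}}
\def\Rea{\operatorname{Re}}
\def\Ima{\operatorname{Im}}
\def\tr{\operatorname{tr}}
\def\cL{\mathcal{L}}
\def\cE{\mathcal{E}}
\def\Kc{K_{\mathrm{crit}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Counting spherical rectangles and metrics\\ with four conic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eremenko and Gabrielov divided the spherical rectangles with given angles into
finitely many one-parameter families. We prove that the conformal modulus is
strictly monotone in each family, which gives the exact number of rectangles
for every modulus. We then consider metrics of curvature $1$ on the sphere
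with cone angles $2\pi\alpha_j$ at four arbitrary points. If the $\alpha_j$ are
odd multiples of $1/2$, the number of metrics is at most the genus of the
associated spectral curve. For arbitrary non-integer $\alpha_j$, it is less than
$\sum\lceil\alpha_j\rceil^2$. Equivalently, these are bounds for the number of
accessory parameters for which Heun's equation has unitary monodromy.
\end{abstract}

\section{Introduction}

A {\em spherical quadrilateral} is a closed disk with four labeled boundary
points $a_0,\dots,a_3$, its {\em corners}, and a metric of curvature $1$ in which
the sides are geodesic and the angle at $a_j$ equals $\pi\alpha_j$. We refer to
the numbers $\alpha_j>0$ as the angles. Quadrilaterals are counted up to
orientation-preserving isometries which respect the labels. The {\em modulus} is
the number $K>0$ for which a conformal map onto a flat rectangle sends the
corners to $0,1,1+iK,iK$. A {\em spherical rectangle} is a quadrilateral with
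$\alpha_j=A_j+1/2$, where the $A_j$ are non-negative integers.

The double of a quadrilateral is a sphere with four conic singularities on a
circle. More generally, fix any four points of the Riemann sphere, and let $U$ be
the number of conformal metrics of curvature $1$ with cone angles $2\pi\alpha_j$
at these points. {\em We assume throughout that no $\alpha_j$ is an integer.}
Then $U$ is also the number of accessory parameters for which the corresponding
Heun equation has unitarizable monodromy. (If some $\alpha_j$ is an integer, the
problem is algebraic, and there are at most $\alpha_j$ such parameters \cite{EGT}.)

We recall the classification of rectangles. Put $\delta=(A_1+A_3-A_0-A_2)/2$.
After a cyclic change of labels, we may assume $\delta\ge0$. If $\delta$ is an
odd integer and $\delta\le\min\{A_1,A_3\}$, set
$$m=\min\Bigl\{A_0+\tfrac{1+\delta}2,\ A_1+\tfrac{1-\delta}2,\
A_2+\tfrac{1+\delta}2,\ A_3+\tfrac{1-\delta}2\Bigr\}.$$
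Otherwise set $m=\lfloor\frac12\min\{A_1+1,A_3+1,\delta+1\}\rfloor$.
\medskip

\noindent{\bf Theorem A} (Eremenko and Gabrielov \cite{EG}). {\em The developing
map of a spherical rectangle sends two opposite sides to one great circle $C$.
It sends the other two sides to great circles $C',C''$ which are orthogonal to
$C$ and form an angle $\pi\theta$, $0<\theta<1$. The rectangle is determined by
$\theta$ and by its net $\Gamma$, the combinatorial type of the preimage of
$C\cup C'\cup C''$. For given angles there are $2m$ nets, and each pair
$(\Gamma,\theta)$ corresponds to exactly one rectangle $Q(\Gamma,\theta)$.

The modulus $K_\Gamma(\theta)$ of this rectangle has a finite positive limit
$\Kc(\Gamma)$ as $\theta\to1$. As $\theta\to0$, it tends to $0$ for $m$ of the
nets (the first kind), and to $\infty$ for the other $m$ (the second kind).}
\medskip

Here the choice between $\theta$ and $1-\theta$ is that of
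\cite[Definition 3.4]{EG}. Theorem A counts families. For a given modulus it yields
only a lower estimate of the number of rectangles. Monotonicity of $K_\Gamma$ was
proved in \cite{EG2} for the angles $(3/2,1/2,3/2,1/2)$, and near $\theta=0$ in
\cite[Proposition 1.4]{EG}. The authors of \cite{EG} observed it in all their
computations but expected it to fail in general. We show that it always holds.

\begin{thm}\label{T1}
For every net $\Gamma$, the function $K_\Gamma$ is strictly monotone on $(0,1)$.
Consequently, for every $K>0$, the number of spherical rectangles with given angles
and modulus $K$ is exactly
$$\#\{\Gamma\text{ of the first kind}:K<\Kc(\Gamma)\}+
\#\{\Gamma\text{ of the second kind}:K>\Kc(\Gamma)\}.$$
\end{thm}

The next result needs no symmetry. Put $\sigma=\sum A_j$ and
\begin{equation}\label{genus}
g=\begin{cases}
\max\{\max_jA_j,\ \sigma/2-\min_jA_j\}&\text{if $\sigma$ is even},\\
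\max\{\max_jA_j,\ (\sigma+1)/2\}&\text{if $\sigma$ is odd}.
\end{cases}
\end{equation}

\begin{thm}\label{T2}
If $\alpha_j=A_j+1/2$, then $U\le g$ for every position of the four points. For
$(A_0,\dots,A_3)=(n,n+1,n,n+1)$, $n\ge0$, the bound $g=n+1$ is attained.
\end{thm}

Our last result also removes the restriction on the angles. Put
$$k_j=\lfloor\alpha_j\rfloor,\qquad
\alpha^*=\max\Bigl\{\alpha_0,\alpha_1,\alpha_2,\alpha_3,\
\tfrac12(\alpha_0+\alpha_1+\alpha_2+\alpha_3)\Bigr\}.$$

\begin{thm}\label{T3}
For all non-integer $\alpha_j>0$ and every position of the four points,
$$U\le\sum_{j=0}^3k_j(k_j+1)+\alpha^*+\frac12<\sum_{j=0}^3\lceil\alpha_j\rceil^2 .$$
In particular, this bounds the number of spherical quadrilaterals with given
angles and modulus.
\end{thm}

Eremenko \cite{E} proved that $U$ is finite, and pointed out that his proof gives
no explicit estimate. Tan \cite{Tan} recently extended finiteness to all compact
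Riemann surfaces, with bounds which are uniform in families. To our knowledge,
Theorem \ref{T3} is the first explicit bound valid for all non-integer angles.
Among the known special cases are $U\le1$ when all $\alpha_j<1$ \cite{LT}, and the
exact count for one conic singularity on a rectangular torus \cite{CZ}. For
concyclic points and half-integer angles with $m=0$, one has $U=0$ \cite{CL1}.

The closest work is that of Chen and Lin \cite{CL2}. They proved the bound in
Theorem \ref{T2} for the Lam\'e equation, $(A_0,\dots,A_3)=(n,0,0,0)$. They use
finite-part integrals to show that all solutions are non-degenerate and have the
same local degree, and then they compute the total degree. They also announce
that their approach extends to four half-integer angles. Section \ref{half}
follows their scheme and carries out such an extension. Theorem \ref{T1} is
deduced from it in Section \ref{mono}.

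For general angles we have no control of the sign of a solution, and
Theorem \ref{T3} needs a different argument. Distinct metrics give functions which
are orthogonal for a finite-part integral, and this bounds the number of solutions
of one sign (Section \ref{torus}). The excess of the other sign is bounded by
counting zeros of connection coefficients (Sections \ref{pert} and \ref{count}).
The orthogonality is modeled on that of single-valued eigenfunctions in
\cite{EFK}, where no regularization is needed. The count of non-positive
eigenvectors is Pontryagin's argument \cite{P}.

\section{Heun's equation on a torus and a finite-part integral}\label{torus}

Let $T=\C/(\Z+\tau\Z)$, $\Ima\tau>0$. The quotient of $T$ by $z\mapsto-z$ is a
sphere. For a suitable $\tau$, our four points are the images of
$$\omega_0=0,\quad\omega_1=1/2,\quad\omega_2=(1+\tau)/2,\quad\omega_3=\tau/2.$$
A quadrilateral of modulus $K$ corresponds to $\tau=iK$. Put
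$T^*=T\setminus\{\omega_0,\dots,\omega_3\}$ and $W(u,v)=uv'-u'v$. Heun's equation
takes the form
\begin{equation}\label{heun}
\cL y=Ey,\qquad\cL=\partial_z^2-V,\qquad
V(z)=\sum_{j=0}^3\bigl(\alpha_j^2-\tfrac14\bigr)\wp(z-\omega_j),
\end{equation}
with accessory parameter $E$; see \cite{E}. The pull-back to $T$ of one of our
metrics has length element $2|dz|/\psi$, where
\begin{equation}\label{psi}
\psi=|y_1|^2+|y_2|^2,\qquad W(y_1,y_2)=1.
\end{equation}
Here $y_1,y_2$ solve (\ref{heun}) for some $E$, and $f=y_2/y_1$ is the developing
map. We call $E$ {\em unitary} if some function (\ref{psi}) is single-valued and
even on $T^*$. Every such function defines a metric. As $\cL\psi=E\psi$, the metric
determines $E$.

\begin{lemma}\label{irr}
If $E$ is unitary, the monodromy on the sphere is irreducible, and $\psi$ is
determined by $E$. So $U$ is the number of unitary values.
\end{lemma}

{\em Proof.} Suppose the monodromy is reducible. After a rotation, it multiplies
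$f$ by constants, so $df/f$ is a meromorphic differential on the sphere. It has
poles at the four singularities because the angles are not integers. It has no
zeros because $f$ is locally injective elsewhere. This is impossible. An irreducible
group preserves at most one positive Hermitian form up to a factor. \hfill$\Box$
\medskip

Put $t=z-\omega_j$. Since $V$ is even in $t$ and $\alpha_j\notin\Z$, there are
solutions
$$u_j^\pm=t^{1/2\pm\alpha_j}(1+c_1^\pm t^2+c_2^\pm t^4+\dots),$$
and they are entire in $E$. A half-turn of $t$ multiplies $u_j^+\overline{u_j^-}$ by
$e^{2\pi i\alpha_j}\ne1$. So an even function (\ref{psi}) is a linear combination of
$|u_j^+|^2$ and $|u_j^-|^2$. It therefore belongs to the space $\cE$ of smooth even
complex-valued functions on $T^*$ which near each $\omega_j$ have the form
\begin{equation}\label{class}
|t|^{1-2\alpha_j}\,P_j(t^2,\bar t^2)+|t|^{1+2\alpha_j}\,R_j(t^2,\bar t^2),
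\end{equation}
with convergent power series $P_j,R_j$. The operator $\cL$ preserves $\cE$, because
$\partial_t^2-(\alpha_j^2-1/4)t^{-2}$ annihilates $t^{1/2\pm\alpha_j}$.

Let $T_\epsilon$ be $T$ with the disks $|z-\omega_j|<\epsilon$ removed, and let
$\phi,\chi\in\cE$. Termwise integration shows that the area integral of $\phi\chi$
over $T_\epsilon$ is a constant plus a series in the powers
\begin{equation}\label{powers}
\epsilon^{4(n-\alpha_j)},\quad\epsilon^{4n},\quad\epsilon^{4(n+\alpha_j)},
\qquad n=1,2,\dots
\end{equation}
No exponent here is zero. We denote the constant by $\langle\phi,\chi\rangle$.
This is a symmetric bilinear form, equal to the ordinary integral when
$\phi\chi$ is integrable.

\begin{lemma}\label{green}
For $\phi,\chi\in\cE$ we have $\langle\cL\phi,\chi\rangle=\langle\phi,\cL\chi\rangle$.
\end{lemma}

{\em Proof.} We have $\chi\cL\phi-\phi\cL\chi=\partial_zG$ with
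$G=\chi\phi_z-\phi\chi_z$. Stokes' formula reads
\begin{equation}\label{stokes}
\iint\partial_zG\,dA=\frac i2\oint G\,d\bar z.
\end{equation}
Near $\omega_j$, the function $G$ is a sum of terms
$\mathrm{const}\cdot t^{-1}|t|^{2+\beta}t^{2n}\bar t^{2l}$ with $n,l\ge0$ and
$\beta\in\{0,\pm4\alpha_j\}$. The integral of such a term against $d\bar t$ over
$|t|=\epsilon$ vanishes unless $n=l+1$. In that case it is a multiple of
$\epsilon^{4n+\beta}$, one of the powers (\ref{powers}). So the small circles do not
contribute to the constant term. \hfill$\Box$
\medskip

We call a unitary value {\em positive} if $\langle\psi,\psi\rangle>0$, and
{\em non-positive} otherwise. Let $U_+$ and $U_-$ be the numbers of values of these
two types.

\begin{prop}\label{neg}
$U_-\le\sum_jk_j(k_j+1)/2$.
\end{prop}

{\em Proof.} Let $\psi_1,\dots,\psi_r$ correspond to distinct non-positive values.
They are eigenfunctions of $\cL$ with distinct eigenvalues. So they are linearly
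independent, and pairwise orthogonal by Lemma \ref{green}.

The series $P_j$ in (\ref{class}) has $k_j(k_j+1)/2$ coefficients of total degree
less than $k_j$. If $r$ exceeds the stated bound, all these coefficients, for all
$j$, vanish for some combination $\phi=\sum c_l\psi_l\ne0$. Then
$\phi=O(|t|^{1-2(\alpha_j-k_j)})$ near $\omega_j$. The exponent is greater than $-1$,
so $\phi$ is square integrable. We arrive at the contradiction
$$0<\iint_T|\phi|^2dA=\langle\phi,\bar\phi\rangle=
\sum_l|c_l|^2\langle\psi_l,\psi_l\rangle\le0.\eqno\Box$$

We also need a classical identity. For solutions $u,v$ depending analytically on
$E$, differentiation of (\ref{heun}) gives
\begin{equation}\label{prim}
W(u,\partial_Ev)'=uv.
\end{equation}
Suppose that $y_\pm(z+\omega)=e^{\pm ip(E)}y_\pm(z)$ for a period $\omega$, and that
$W(y_+,y_-)=1$. Then (\ref{prim}) with $u=y_-$ and $v=y_+$ yields
\begin{equation}\label{dp}
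\int_z^{z+\omega}y_+y_-\,dz=-ip'(E).
\end{equation}

\section{Angles which are odd multiples of $1/2$}\label{half}

Let $\alpha_j=A_j+1/2$. If all $A_j=0$, then $U=0$ by the Gauss--Bonnet formula,
so we exclude this case. We use the following facts, which are collected in
\cite[Section 3]{CL1}.

All solutions of (\ref{heun}) are meromorphic in $\C$. There is an even elliptic
function $\Phi(z,E)$ with poles only at the $\omega_j$, which is a monic polynomial
in $E$ of degree $g$ given by (\ref{genus}), and is not identically zero for any
$E$. There is a monic polynomial $q(E)$ of degree $2g+1$ such that
$$y_\pm=\sqrt\Phi\,\exp\Bigl(\pm\sqrt q\int\frac{dz}\Phi\Bigr)$$
are solutions of (\ref{heun}). They satisfy
$$y_\pm(z+1)=e^{\pm ip_1}y_\pm(z),\qquad y_\pm(z+\tau)=e^{\pm ip_2}y_\pm(z).$$
If $q(E)\ne0$, they are linearly independent. If $q(E)=0$, the translations by $1$
and $\tau$ cannot be simultaneously diagonalized on the space of solutions.

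When $q(E)\ne0$, we normalize $y_\pm$ so that $y_-(z)=y_+(-z)$ and $W(y_+,y_-)=1$.
It follows that $E$ is unitary if and only if $q(E)\ne0$ and $p_1,p_2$ are real. In
that case $\psi=|y_+|^2+|y_-|^2$.

\begin{prop}\label{sign}
At every unitary value of $E$,
$$2\Ima\bigl(\overline{p_1'}\,p_2'\bigr)=-\iint_T\bigl(|y_+|^2-|y_-|^2\bigr)^2dA<0.$$
\end{prop}

{\em Proof.} Put $\chi=|y_+|^2-|y_-|^2$. This function is doubly periodic and not
identically zero. Near $\omega_j$, write $y_+=\beta^-u_j^-+\beta^+u_j^+$. The
functions $u_j^\mp$ have opposite parities and orders $-A_j$ and $A_j+1$. Since
$2\omega_j$ is a period and the multipliers have absolute value $1$,
$$|y_-(\omega_j+t)|=|y_+(\omega_j-t)|=|\beta^-u_j^--\beta^+u_j^+|.$$
Hence $\chi=4\Rea\bigl(\beta^-u_j^-\,\overline{\beta^+u_j^+}\bigr)=O(|t|)$, so the
integral of $\chi^2$ converges.

By (\ref{prim}), the functions $y_\pm^2$ and $y_+y_-$ have meromorphic primitives
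$$F_\pm=W(y_\pm,\partial_Ey_\pm),\qquad F_0=W(y_-,\partial_Ey_+).$$
The two translations multiply $F_\pm$ by $e^{\pm2ip_1}$ and $e^{\pm2ip_2}$. By
(\ref{dp}), they add $-ip_1'$ and $-ip_2'$ to $F_0$. Let $F$ be any of these three
functions. Take a period parallelogram $\Pi$ with no poles on its boundary, and let
$\sum_nc_{j,n}t^n$ be the Laurent series of $F$ at the four half-periods in $\Pi$.
Then
$$\iint_{T_\epsilon}|F'|^2dA=\frac1{2i}\oint_{\partial\Pi}\bar F\,dF-
\pi\sum_{j,n}n|c_{j,n}|^2\epsilon^{2n}.$$
The sum has no constant term. The first term on the right equals $0$ for $F_\pm$, and
$\Ima(\overline{p_1'}p_2')$ for $F_0$. It remains to take constant terms in the
integral of $\chi^2=|F_+'|^2+|F_-'|^2-2|F_0'|^2$. \hfill$\Box$
\medskip

{\em Proof of Theorem \ref{T2}.} The function $H=\Ima p_2+i\Ima p_1$ is defined up
to sign. Locally,
$$\Ima p_l=-\Rea(\sqrt q\,I_l),\qquad I_l(E)=\int\frac{dz}{\Phi(z,E)},\qquad l=1,2.$$
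The integrals are taken along paths from $z_0$ to $z_0+1$ and to $z_0+\tau$ which
avoid the zeros and poles of $\Phi$. So $H^2$ is continuous in the $E$-plane, and its
zeros are the unitary values and the roots of $q$. We examine its winding numbers.

At a unitary value, the Jacobian of $H$ is $\Ima(\overline{p_1'}p_2')$, which is
negative by Proposition \ref{sign}. So this zero of $H^2$ is isolated and has index
$-2$.

Let $e$ be a root of $q$ of multiplicity $\mu$. The numbers $I_1(e)$ and $I_2(e)$
are not both zero, since otherwise the solutions $\sqrt\Phi$ and
$\sqrt\Phi\int dz/\Phi$ would diagonalize both translations. Suppose $I_1(e)\ne0$.
Choose a local coordinate $w$ at $e$ with $qI_1^2=w^\mu$. Then $\Ima p_1$ vanishes
exactly on $\mu$ rays. On each of them, $\Ima p_2$ is $|w|^{\mu/2}$ times an analytic
function of $|w|$. That function is not identically zero, as unitary values are
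isolated. So $e$ is an isolated zero of $H^2$. On a small circle $|w|=\mathrm{const}$,
the function $H^2$ is positive at exactly $\mu$ points, so its index at $e$ is at
most $\mu$. If $I_2(e)\ne0$, the same argument applies to the points where $H^2$ is
negative.

Finally, since $\Phi$ and $q$ are monic,
$$\pm H=\Rea(\tau\sqrt E)+i\Rea\sqrt E+o(1),\qquad E\to\infty.$$
The main term is a real-linear function of $\sqrt E$ with determinant $\Ima\tau>0$.
So $H^2$ has winding number $1$ on large circles. Adding the indices, we obtain
$1\le-2U+(2g+1)$, that is, $U\le g$.

For $(n,n+1,n,n+1)$ we have $\delta=1$ and $m=g=n+1$. By Theorem A, there are at
least $m$ rectangles for every sufficiently small modulus, so the bound is attained.
\hfill$\Box$

\section{Monotonicity of the modulus}\label{mono}

{\em Proof of Theorem \ref{T1}.} Fix $\Gamma$. Let $E(\theta)$ be the unitary value
corresponding to $Q(\Gamma,\theta)$ on the torus with $\tau=iK_\Gamma(\theta)$. By
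Lemma \ref{irr} and Theorem A, the map
$\theta\mapsto(K_\Gamma(\theta),E(\theta))$ is injective.

This map is also continuous. To see this, fix $\theta_0$, and let $C$ be the unit
circle, so that $C'$ and $C''$ are lines through $0$. Let $\phi_\theta$ be the
homeomorphism of the sphere which preserves $|w|$ and changes $\arg w$ linearly in
each of the four sectors, so that $\theta_0$ becomes $\theta$. The composition of
$\phi_\theta$ with the developing map of $Q(\Gamma,\theta_0)$ defines a rectangle with
net $\Gamma$ and parameter $\theta$, that is, $Q(\Gamma,\theta)$. We obtain
quasiconformal maps between the corresponding flat rectangles. They preserve the
corners, and their dilatations tend to $1$ as $\theta\to\theta_0$. So the moduli
converge, and these maps converge uniformly to the identity. Therefore the developing
maps converge locally uniformly in the interior, and so do their Schwarzian
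derivatives $-2(V+E(\theta))$.

The monodromy along one of the periods is the product of the reflections in $C'$ and
$C''$, a non-trivial rotation. Thus one of the two commuting translations has distinct
eigenvalues, and $p_1,p_2$ are analytic in $(\tau,E)$ near
$(iK_\Gamma(\theta_0),E(\theta_0))$. By Proposition \ref{sign} and the implicit
function theorem, the solutions $(K,E)$ of $\Ima p_1=\Ima p_2=0$ near this point form
the graph of a function of $K$. Together with injectivity and continuity, this shows
that $K_\Gamma$ is injective near $\theta_0$.

A continuous locally injective function on an interval is strictly monotone. By
Theorem A, the function $K_\Gamma$ therefore maps $(0,1)$ bijectively onto
$(0,\Kc(\Gamma))$ or onto $(\Kc(\Gamma),\infty)$, according to the kind of $\Gamma$.
This gives the formula. \hfill$\Box$

\begin{example}{\rm
For the angles $(5/2,7/2,5/2,7/2)$, the critical moduli of the first kind computed in
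\cite{EG} are approximately $0.477$, $0.888$ and $1.459$. Those of the second kind are
their reciprocals. On the seven open intervals determined by these six numbers, the
number of rectangles is exactly $3,2,3,2,3,2,3$. Here $g=3$, and non-symmetric metrics
come in mirror pairs. So for these moduli every metric is the double of a rectangle.
For other angles, non-symmetric metrics with concyclic singularities do occur; see
\cite{CL1,CL2}.}
\end{example}

\section{Monodromy and perturbation of the parameters}\label{pert}

We return to arbitrary non-integer angles $\alpha=(\alpha_0,\dots,\alpha_3)$. Let
$Y_E$ be the space of solutions of (\ref{heun}) in the strip
$S=\{0<\Ima z<\frac12\Ima\tau\}$. Fixing branches, we regard $u_j^\pm$ as elements of
$Y_E$. Define $M_j\in SL(Y_E)$ by
$$M_ju_j^\pm=e^{\mp\pi i\alpha_j}u_j^\pm.$$
Then $-iM_j$ sends $y(z)$ to $y(2\omega_j-z)$, continued along a clockwise half-turn
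about $\omega_j$. Composing half-turns, we find that the translation
$M:y(z)\mapsto y(z+1)$ satisfies
$$M=-M_0M_1=-(M_2M_3)^{-1}.$$
Put $\Delta(E)=\tr M$. A function (\ref{psi}) extends to an even function on $T^*$
if and only if it is invariant under all $M_j$.

Let $X_\alpha$ be the set of conjugacy classes of irreducible quadruples in $SL(2,\C)$
with $\tr M_j=2\cos\pi\alpha_j$ and $M_0M_1M_2M_3=\mathrm{id}$. Let
$X_\alpha^u\subset X_\alpha$ consist of the classes of quadruples in $SU(2)$. We use a
standard fact, valid in both groups: the multiplication map on a product of conjugacy
classes is a submersion wherever the factors have zero common centralizer in the Lie
algebra. It shows that $X_\alpha$ is a complex manifold of dimension $2$, that
$X_\alpha^u$ is a real surface in it, and that both vary smoothly with $\alpha$.

\begin{lemma}\label{stable}
Let $E$ be a positive unitary value for $(\alpha,\tau)$. Then for all parameters close
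to $(\alpha,\tau)$ there is a positive unitary value close to $E$.
\end{lemma}

{\em Proof.} By Lemma \ref{irr}, the monodromy maps a neighborhood of $E$ to
$X_\alpha$. We claim that this map is transversal to $X_\alpha^u$ at $E$. If not, the
image of some tangent vector $\dot E\ne0$ is tangent to $X_\alpha^u$. Then the basis
in (\ref{psi}) extends to a smooth family of bases $y_1,y_2$ of $Y_{E+h\dot E}$,
$h\in\R$, in which all $M_j$ are within $O(h^2)$ of $SU(2)$.

Let $\dot\psi$ be the derivative of $|y_1|^2+|y_2|^2$ at $h=0$. It is invariant under
the half-turns. The coefficient of $u_j^+\overline{u_j^-}$ in $|y_1|^2+|y_2|^2$ is
$O(h^2)$, so $\dot\psi\in\cE$. Also $(\cL-E)\dot\psi=\dot E\psi$. Lemma \ref{green}
now gives
$$\dot E\,\langle\psi,\psi\rangle=\langle\dot\psi,(\cL-E)\psi\rangle=0,$$
a contradiction.

By the implicit function theorem, the unitary value persists. Both it and $\psi$
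depend continuously on the parameters. So does $\langle\psi,\psi\rangle$, because the
exponents in (\ref{powers}) stay away from zero. \hfill$\Box$
\medskip

We call $\alpha$ {\em generic} if none of the numbers
$$\alpha_j,\qquad\alpha_0\pm\alpha_1,\qquad\alpha_2\pm\alpha_3,\qquad
\alpha_0\pm\alpha_1\pm\alpha_2\pm\alpha_3$$
is an integer. Then every quadruple with the given traces and product is irreducible.
Moreover, the four numbers
\begin{equation}\label{ends}
-2\cos\pi(\alpha_0\pm\alpha_1),\qquad-2\cos\pi(\alpha_2\pm\alpha_3)
\end{equation}
are distinct and lie in $(-2,2)$.

\begin{lemma}\label{generic}
Let $\alpha$ be generic. For almost every $\tau$, the entire function $\Delta$ has no
critical values in $(-2,2)$.
\end{lemma}

{\em Proof.} First, the monodromy map $(\tau,E)\mapsto X_\alpha$ is locally
biholomorphic. This is a case of a theorem of Luo \cite{Luo}, and we recall the
argument. Work on the sphere with coordinate $w$, with three of the singular points
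$a_j$ fixed. If a tangent vector is in the kernel of the differential, we can choose
developing maps whose monodromy is constant to first order. Then $\xi=\dot f/f'$ is a
single-valued holomorphic vector field off the singular points. Near $a_j$, a M\"obius
image of $f$ equals $(w-a_j)^{\alpha_j}$ times a non-vanishing holomorphic function,
and the M\"obius map is constant to first order. So $\xi$ extends holomorphically, with
$\xi(a_j)=-\dot a_j$. Having three zeros, $\xi$ vanishes identically. Hence
$\dot\tau=\dot E=0$.

Second, the function $\tr M$ on $X_\alpha$ has only finitely many critical points with
values in $(-2,2)$. Indeed, if neither of the pairs $(M_0,M_1)$ and $(M_2,M_3)$
commutes, both multiplication maps are submersions. Then $M$ can be varied
arbitrarily, and the point is not critical. Suppose that $M_0$ and $M_1$ commute, and
make them diagonal; there are finitely many choices. The pair $(M_2,M_3)$ is then
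irreducible, since the numbers (\ref{ends}) are distinct. It is determined up to
conjugation by $\tr M_2$, $\tr M_3$ and $\tr M_2M_3$. The conjugating matrix commutes
with $M$, so it is diagonal. This leaves finitely many points. The other pair is
treated in the same way.

Now consider the countably many irreducible components of the analytic curve
$\partial_E\Delta=0$ in the $(\tau,E)$-space. Suppose that $\Delta$ is a constant from
$(-2,2)$ on a component. This component is not a line $\tau=\mathrm{const}$, since
$\Delta$ is not constant in $E$ (see (\ref{as1}) below). So $\partial_\tau\Delta=0$ on
it too, which contradicts the two preceding paragraphs. On every other component, the
set where $\Delta\in(-2,2)$ has measure zero, and so does its projection to the
$\tau$-plane. \hfill$\Box$

\section{Counting metrics with arbitrary angles}\label{count}

Until the proof of Theorem \ref{T3}, we assume that $\alpha$ is generic and that
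$\tau$ is as in Lemma \ref{generic}. We start with a criterion in terms of connection
coefficients; compare \cite{E}. Write
$$u_1^+=au_0^++bu_0^-,\qquad u_1^-=cu_0^++du_0^-.$$
The coefficients are entire functions of $E$, and $ad-bc$ is a non-zero constant.
Computing $\tr M_0M_1$ gives
\begin{equation}\label{factor}
\Delta+2\cos\pi(\alpha_0+\alpha_1)=\kappa\,bc,\qquad
\Delta+2\cos\pi(\alpha_0-\alpha_1)=\kappa\,ad,
\end{equation}
where $\kappa=4\sin\pi\alpha_0\sin\pi\alpha_1/(ad-bc)$. By Lemma \ref{generic}, no two
of $a,b,c,d$ vanish together.

A combination $\beta^+|u_1^+|^2+\beta^-|u_1^-|^2$ is invariant under $M_0$ if and only
if $\beta^+a\bar b+\beta^-c\bar d=0$. This has a solution with $\beta^\pm>0$ exactly
when $ad/(bc)<0$. By (\ref{factor}), that means that $\Delta$ belongs to the open
interval $J_{01}$ with ends $-2\cos\pi(\alpha_0\pm\alpha_1)$. In this case, the unique
function (\ref{psi}) invariant under $M_0$ and $M_1$ is
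\begin{equation}\label{p01}
\psi_{01}=\frac{\rho|u_0^+|^2+\rho^{-1}|u_0^-|^2}{2\alpha_0},\qquad
\rho=\Bigl|\frac{ac}{bd}\Bigr|^{1/2}.
\end{equation}
We define $J_{23}$ and $\psi_{23}$ in the same way, and put $J=J_{01}\cap J_{23}$.
Thus $E$ is unitary if and only if $\Delta(E)\in J$ and $\psi_{01}=\psi_{23}$. We may
assume that $J$ is not empty.

For $\Delta(E)\in\bar J$, write $\Delta=2\cos p$ with $0<p<\pi$. Let $y_\pm\in Y_E$ be
eigenvectors of $M$ with eigenvalues $e^{\pm ip}$ and $W(y_+,y_-)=1$. When
$\Delta\in J$, the functions $\psi_{01}$ and $\psi_{23}$ are invariant under $M$, so
$$\psi_{01}=e^{s_0}|y_+|^2+e^{-s_0}|y_-|^2,\qquad
\psi_{23}=e^{s_1}|y_+|^2+e^{-s_1}|y_-|^2 .$$
The difference $s=s_1-s_0$ does not depend on the choice of $y_\pm$. (It is the real
part of a complex Fenchel--Nielsen twist.) The unitary values are the zeros of $s$.

\begin{lemma}\label{asym}
Let $E=k^2$ with $\Rea k\ge0$. As $|k|\to\infty$,
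\begin{gather}
\Delta(E)=2\cosh k+O\bigl(e^{\Rea k}/|k|\bigr),\label{as1}\\
W(u_0^\varepsilon,u_1^{\varepsilon'})=
O\bigl(|k|^{-\varepsilon\alpha_0-\varepsilon'\alpha_1}e^{\Rea k/2}\bigr),\qquad
\varepsilon,\varepsilon'\in\{+,-\}.\label{as2}
\end{gather}
The estimate (\ref{as2}) also holds with the indices $2,3$ in place of $0,1$. Neither
estimate needs genericity.
\end{lemma}

{\em Proof.} For a solution $y$, the functions $\xi_\pm=y\pm y'/k$ satisfy
$$\xi_\pm'=\pm k\xi_\pm\pm\frac V{2k}(\xi_++\xi_-).$$
Along a horizontal segment, the logarithm of $|\xi_+|+|\xi_-|$ therefore grows at a
rate at most $\Rea k+|V|/|k|$. On a horizontal line in $S$ the function $V$ is bounded,
and variation of constants gives (\ref{as1}).

After the substitution $t=\zeta/|k|$, the potential in the disk $|\zeta|\le2$ is
$(\alpha_j^2-1/4)\zeta^{-2}$ plus a uniformly bounded even holomorphic function. So the
Frobenius series gives $|\xi_+|+|\xi_-|=O(|k|^{-1/2-\varepsilon\alpha_j})$ for
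$y=u_j^\varepsilon$ at $|t|=1/|k|$. Continue along the segment $[\omega_0,\omega_1]$ to
its midpoint. The integral of $|V|/|k|$ over $1/|k|\le|t|\le1/4$ is bounded, so the
estimate is multiplied by $O(e^{\Rea k/4})$. Evaluating the Wronskian at the midpoint
gives (\ref{as2}). \hfill$\Box$
\medskip

Put $r_n=\pi^2n^2$. The closed interval $\bar J$ lies in $(-2,2)$. So there is $c_0>0$
such that, for large $n$,
\begin{equation}\label{low}
|\Delta(E)-x|\ge c_0e^{\Rea k}\qquad\text{for }|E|=r_n,\ x\in\bar J.
\end{equation}
Indeed, such an estimate holds for $2\cosh k-x$ on $|k|=\pi n$, and (\ref{as1})
applies. By Rouch\'e's theorem, $\Delta$ takes each value in $\bar J$ exactly $n$ times
in $|E|<r_n$. As there are no critical values, the part of $\Delta^{-1}(\bar J)$ in this
disk consists of $n$ disjoint {\em arcs}, each mapped homeomorphically onto $\bar J$. We
parameterize the arcs by $p$, and denote $d/dp$ by a dot. The function $s$ is real
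analytic inside each arc.

\begin{lemma}\label{cross}
At a zero of $s$ we have $2\dot s=|\dot E|^2\langle\psi,\psi\rangle$.
\end{lemma}

{\em Proof.} The function $\psi_{01}$ extends to an even $1$-periodic function in
$|\Ima z|<\frac12\Ima\tau$, of the form (\ref{class}) near the singular points. The same
is true of $\dot\psi_{01}$. Similarly, $\psi_{23}$ and $\dot\psi_{23}$ extend to
$0<\Ima z<\Ima\tau$, symmetrically with respect to $z\mapsto\tau-z$. Choose $y_\pm$ along
the arc so that $s_0\equiv0$. At a zero of $s$ we then have $\psi_{01}=\psi_{23}=\psi$ and
$$\dot\psi_{23}-\dot\psi_{01}=\dot s\,\chi,\qquad\chi=|y_+|^2-|y_-|^2 .$$
Each of the two derivatives satisfies $(\cL-E)\dot\psi=\dot E\psi$, and hence
$$\dot E\psi^2=\partial_z(\psi\dot\psi_z-\dot\psi\psi_z).$$

Cut $T$ into two cylinders along $\Ima z=\pm\frac14\Ima\tau$. Apply (\ref{stokes}) to
each, using $\dot\psi_{01}$ in one and $\dot\psi_{23}$ in the other, and take constant
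terms. The small circles contribute nothing, as in Lemma \ref{green}. The two cuts
contribute equally, by symmetry. We obtain
$$\dot E\,\langle\psi,\psi\rangle=i\dot s\int(\psi\chi_z-\chi\psi_z)\,dx,$$
where the integral is over one period of the line $\Ima z=\frac14\Ima\tau$. The
integrand equals $-2\,\overline{y_+y_-}$. By (\ref{dp}),
$\int y_+y_-\,dx=-i/\dot E$. So the right-hand side is $2\dot s/\overline{\dot E}$.
\hfill$\Box$

\begin{lemma}\label{endpoints}
For each end $x$ of $J$ there are entire functions $G^+,G^-$ with the following
properties.

(a) $G^+G^-$ is a non-zero constant multiple of $\Delta-x$.

(b) $s\to\pm\infty$ along an arc as $E$ tends to a zero of $G^\pm$.

(c) $\log|G^+/G^-|=\gamma\log r_n+O(1)$ on $|E|=r_n$. Here
$|\gamma|=|\alpha_j\pm\alpha_l|$ if $x=-2\cos\pi(\alpha_j\pm\alpha_l)$, where
$(j,l)$ is $(0,1)$ or $(2,3)$.
\end{lemma}

{\em Proof.} Suppose that $x=-2\cos\pi(\alpha_0+\alpha_1)$. We take $b$ and $c$, in a
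suitable order, for $G^\pm$. Then (a) follows from (\ref{factor}). Choose $y_\pm$
continuously on the closed arc. Since $x$ is interior to $J_{23}$, the function $s_1$ has
a finite limit.

At a zero of $b$, we have $\rho\to\infty$ in (\ref{p01}), and $u_0^+$ is an eigenvector
of $M$ with eigenvalue $-e^{-\pi i(\alpha_0+\alpha_1)}$. At a zero of $c$, we have
$\rho\to0$, and $u_0^-$ is an eigenvector with eigenvalue
$-e^{\pi i(\alpha_0+\alpha_1)}$. These eigenvalues are non-real and conjugate. So the
dominant term of $\psi_{01}$ is a multiple of $|y_+|^2$ at all zeros of one of $b,c$,
and a multiple of $|y_-|^2$ at all zeros of the other. This proves (b).

The functions $b$ and $c$ are constant multiples of $W(u_0^+,u_1^+)$ and
$W(u_0^-,u_1^-)$. On $|E|=r_n$, the product of their upper bounds (\ref{as2}) has the
same order as the lower bound (\ref{low}) for $|bc|$. So both upper bounds are exact up
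to constant factors, and $|c/b|$ has the order of
$|k|^{2(\alpha_0+\alpha_1)}=r_n^{\alpha_0+\alpha_1}$. This proves (c).

For $x=-2\cos\pi(\alpha_0-\alpha_1)$, use $d$ and $a$ in place of $b$ and $c$. The ends of
$J_{23}$ are treated in the same way. \hfill$\Box$

\begin{prop}\label{pos}
$U_+\le U_-+\alpha^*+1/2$.
\end{prop}

{\em Proof.} To each arc we assign the number $\iota\in\{-1,0,1\}$ equal to half the
increment of $\operatorname{sign}s$ from its beginning to its end. Inside the arc, $s$
has finitely many zeros, and $\iota$ is the number of its sign changes upward minus the
number downward. By Lemma \ref{cross}, every positive value is a change upward, and every
change downward is a non-positive value. Let $D_n$ be the sum of $\iota$ over the arcs in
$|E|<r_n$. Then this disk contains at most $U_-+D_n$ positive values.

By Proposition \ref{neg}, all non-positive values lie in the disk when $n$ is large. Fix
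such an $n$. Then $\iota\ge0$ for all arcs outside the disk.

Let $G_0^\pm,\gamma_0$ and $G_1^\pm,\gamma_1$ be given by Lemma \ref{endpoints} for the
beginning and for the end of the arcs. Let $\nu_l(r)$ be the number of zeros of $G_l^+$
in $|E|<r$ minus the number of zeros of $G_l^-$ there. Then
$\nu_1(r_n)-\nu_0(r_n)=2D_n$. Each further annulus $r_N<|E|<r_{N+1}$ contains exactly one
arc. An arc with both ends in $|E|<r$ adds $2\iota\ge0$ to $\nu_1(r)-\nu_0(r)$, and an arc
with one end there adds $\pm1$. Hence
$$\nu_1(r)-\nu_0(r)\ge2D_n-1\qquad\text{for all }r\ge r_n.$$
On the other hand, Jensen's formula and Lemma \ref{endpoints}(c) give
$$\int_1^{r_N}\bigl(\nu_1(r)-\nu_0(r)\bigr)\frac{dr}r=(\gamma_1-\gamma_0)\log r_N+O(1),
\qquad N\to\infty.$$
Thus $2D_n-1\le|\gamma_0|+|\gamma_1|$.

If both ends of $J$ come from the same pair $(j,l)$, this sum equals
$2\max\{\alpha_j,\alpha_l\}$. Otherwise it is at most $\sum\alpha_j$. So
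$D_n\le\alpha^*+1/2$ for all large $n$, and the proposition follows. \hfill$\Box$
\medskip

{\em Proof of Theorem \ref{T3}.} Let $\tau$ and the non-integer angles now be arbitrary.
Put $B=\sum k_j(k_j+1)/2$. By Proposition \ref{neg}, $U_-\le B$.

Take any finite set of positive values. By Lemma \ref{stable}, there are at least as many
positive values for all nearby parameters $(\alpha',\tau')$. We choose $\alpha'$ generic,
with the same integer parts as $\alpha$, and $\tau'$ as in Lemma \ref{generic}. By
Propositions \ref{neg} and \ref{pos}, our set has at most $B+(\alpha')^*+1/2$ elements.
Letting $\alpha'\to\alpha$, we obtain $U_+\le B+\alpha^*+1/2$. Therefore
$U\le2B+\alpha^*+1/2$.

The second inequality of the theorem follows from $\alpha^*+1/2<\sum(k_j+1)$.
\hfill$\Box$
\medskip

\noindent{\bf Remarks and questions.} We do not claim that Theorem \ref{T3} is sharp. For
half-integer angles, Theorem \ref{T2} is stronger, and its examples show only that a
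general bound must grow at least linearly with the angles. The quadratic term comes entirely
from Proposition \ref{neg}. We do not know whether it can be replaced by a linear one.

Theorem \ref{T1} reduces the count of rectangles to the $2m$ numbers $\Kc(\Gamma)$. These
can be computed from the Schwarz--Christoffel formula as in \cite[Section 4]{EG}. We have
not determined their order in general.

\end{document}
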